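\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tL}{\tilde L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title[Lax Pairs With The Same Conserved Densities]{Lax Pairs With The Same Conserved Densities Are Trivially Related}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two scalar differential Lax operators with differential polynomial coefficients have the same conserved densities if and only if they are conjugate by a differential operator. The order and the number of fields are arbitrary, and it is enough that all but finitely many densities agree. Only finitely many operators share a given sequence of densities. For a scaling invariant operator they are the cyclic permutations of its factorization into irreducible operators, which is unique. As examples, there are exactly two such operators for the Sawada-Kotera equation and exactly one for KdV.
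\end{abstract}
\maketitle

\section{\bf Introduction}
A Lax pair represents a nonlinear evolution equation $u_t=K$ as the condition under which two linear problems
\begin{equation}
L\psi=\lambda\psi,\qquad \psi_t=M\psi
\end{equation}
can be solved together \cite{lax}. This condition is the operator identity $L_t=[M,L]$. If $L$ is a monic differential operator of order $n$ in $D=D_x$, its pseudodifferential powers $L^{k/n}$ obey the same identity. The residue (the coefficient of $D^{-1}$) of a commutator is a total derivative \cite{adler79}. Hence the classes
\begin{equation}
h_k(L)=\res L^{k/n}\pmod{\operatorname{Im}D},\qquad k=1,2,\dots,
\end{equation}
are conserved densities of the equation. For the KdV equation $u_t+u_{xxx}+6uu_x=0$ one takes
\begin{equation}\label{kdv}
L=D^2+u,\qquad M=-4D^3-6uD-3u_x.
\end{equation}
The Sawada-Kotera equation \cite{sk}
\begin{equation}\label{sk}
u_t+u_{xxxxx}+5uu_{xxx}+5u_xu_{xx}+5u^2u_x=0
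\end{equation}
has the classical pair
\begin{equation}
\begin{array}{l}
L_1=D^3+uD,\\
M_1=9D^5+15uD^3+15u_xD^2+(5u^2+10u_{xx})D,
\end{array}
\end{equation}
and Hickman et al.\ \cite{hhlg} found a second one,
\begin{equation}
\begin{array}{l}
L_2=D^3+uD+u_x,\\
M_2=9D^5+15uD^3+30u_xD^2+(5u^2+25u_{xx})D+10uu_x+10u_{xxx}.
\end{array}
\end{equation}
Talati \cite{talati} pointed out that $L_2=DL_1D^{-1}$ and $M_2=DM_1D^{-1}$, and called pairs that are conjugate by a $t$-independent operator trivially related. Sakovich \cite{sak} recorded the same relation and proved that the two matrix problems are gauge equivalent exactly when $\lambda\ne0$. The relation is an exchange of factors, since $L_1=(D^2+u)D$ and $L_2=D(D^2+u)$. The use of such exchanges, or Darboux transformations, to produce one Lax operator from another is classical \cite{fg,ss,adler81}.

In these works the transformation is given, and the equality of the densities follows from it. We prove the converse, which to our knowledge is new: equality of all but finitely many densities forces a finite chain of exchanges of factors (Theorem \ref{main}). We then show that an operator has only finitely many such transforms (Theorem \ref{finite}), extend the classification to operators of different orders (Theorem \ref{anyorder}), and list all the transforms of a scaling invariant operator (Theorem \ref{scaling}).

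It is standard that equal densities give a conjugating \emph{pseudodifferential} operator; see \cite{wilson,dickey} for the technique. The difficulty is to replace this infinite series by a differential operator, which cannot be done over a general differential field (see Section 4). We borrow two ideas. One is the recovery of a connection from traces of its holonomy \cite{giles}, in the form used by Ceki\'c and Lefeuvre \cite{cl}, who compare characters of a monoid of homoclinic orbits. The other is the gauge normal form of Igonin and Manno \cite{im}, of which Lemma \ref{normal} is a formal variant.

\section{\bf Trivially related Lax pairs and their densities}
Let $u=(u^1,\dots,u^N)$, and let $\cA$ be the algebra of complex polynomials in $u,u_x,u_{xx},\dots$. Put $a'=D(a)$, $\cD=\cA[D]$ and $\Psi=\cA((D^{-1}))$. An operator is \emph{normalized} if it has the form
\begin{equation}
L=D^n+l_{n-2}D^{n-2}+\dots+l_0,\qquad l_j\in\cA,\quad n\ge2.
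\end{equation}
The substitution $D\mapsto D-l_{n-1}/n$ brings any monic operator of order $n\geq 2$ to this form, and conjugation by a monic element of $\Psi$ preserves the two leading coefficients. In this section $L$ and $\tL$ are normalized operators of the same order $n$, and objects attached to $\tL$ carry a tilde. An \emph{intertwiner} from $L$ to $\tL$ is an operator $O\in\cD$ with $\tL O=OL$. We call $L$ and $\tL$ \emph{trivially related} if they have a monic intertwiner. Unlike in \cite{talati}, $O$ may depend on $u$.

Grade $\cA=\bigoplus\cA_d$ by the degree in $u$ and its derivatives. The map $D$ is injective on $\cA_d$ for $d\ge1$. We write $X_{[d]}$ for the component of $X$ of degree $d$, and $X^\circ=X_{[0]}$ for its value at $u=0$. An operator $X^\circ$ has constant coefficients, and we regard it as a polynomial or a series in a variable $z$. The rings
\[
\hat\cD=\prod_d\cA_d[D]\ \subset\ \hat\Psi=\prod_d\cA_d((D^{-1}))
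\]
contain elements of unbounded order, and $\Psi\cap\hat\cD=\cD$. The value of $X$ on a function $u(x)$ is denoted by $X[u]$. Recall that a polynomial $f$ with $f^\circ=0$ lies in $D\cA$ if and only if $\int f[u]\,dx=0$ for all smooth compactly supported $u$.

We begin with two standard facts.

\begin{lemma}\label{formal}
{\rm(i)} $h_k(L)=h_k(\tL)$ for all $k\ge1$ if and only if $\tL=SLS^{-1}$ for a monic $S\in\Psi$.

{\rm(ii)} If $X\in\hat\Psi$ commutes with $L$, then $X=\phi(L^{1/n})$ with $\phi\in\C((\zeta^{-1}))$. In particular $X\in\Psi$, and $X$ is determined by $X^\circ$.
\end{lemma}
\begin{proof}
(i) Conjugation preserves the classes $h_k$. Conversely, let the classes agree, and let $cD^{-k}$ be the leading term of $\tL^{1/n}-L^{1/n}$. Then $k\ge1$, and the residues of the $k$th powers of the two roots differ by $kc$. Hence $c=f'$ with $f\in\cA$. Conjugating $L^{1/n}$ by $1-fD^{-k}$ removes this leading term. We repeat the step, and the product of the conjugating operators converges to $S$.

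(ii) Choose $\phi$ so that $X-\phi(L^{1/n})$ vanishes at $u=0$. If this difference is not zero, its component of lowest degree $d\ge1$ commutes with $L^\circ(D)$. The leading coefficient $y\in\cA_d$ of that component then satisfies $ny'=0$, which is impossible.
\end{proof}

Next we connect the densities with the monodromy. Write $L\psi=\lambda\psi$ as
\begin{equation}
\Phi'=A\Phi,\qquad \Phi=(\psi,\psi',\dots,\psi^{(n-1)})^{\top},
\end{equation}
where $A\in\Mat_n(\cA[\lambda])$ is the companion matrix. For a smooth function $u$, let $\cM(\lambda,u,T)$ be the value at $x=T$ of the matrix solution that equals $1$ at $x=0$. The matrix $\cM(\lambda,\eps u,T)$ is entire in $(\lambda,\eps)$.

Let $\cT=\C[e^{\pm2\pi ix/T}]$, let $\langle\cdot\rangle$ be the mean over a period, and fix $u\in\cT^N$. We look for a solution $e^{\chi x}\varphi$ of $L[\eps u]\psi=L^\circ(z)\psi$ with
\[
\chi=z+\sum_{d\ge1}\eps^d\chi_d,\qquad \varphi=1+\sum_{d\ge1}\eps^d\varphi_d,\qquad\langle\varphi_d\rangle=0.
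\]
At order $\eps^d$ the equation reads
\begin{equation}\label{rec}
\big(L^\circ(D+z)-L^\circ(z)\big)\varphi_d+\frac{dL^\circ}{dz}\,\chi_d=\text{terms determined by }\chi_j,\varphi_j,\ j<d.
\end{equation}
Solving for each Fourier mode gives $\chi_d\in\C(z)$ and $\varphi_d\in\cT\otimes\C(z)$. This solution is unique even among those with $\chi_d\in\C((z^{-1}))$ and $\varphi_d\in\cT((z^{-1}))$.

Call a number $z$ \emph{nonresonant} if it is a simple root of $L^\circ-L^\circ(z)$ and no other root lies in $z+\frac{2\pi i}{T}\mathbb Z$. All but countably many $z$ are nonresonant. At such a point the recursion has no poles, so $e^{T\chi(z)}\in\C[[\eps]]$ is an eigenvalue of $\cM(L^\circ(z),\eps u,T)$. If all roots $z_j$ of $L^\circ-\lambda$ are nonresonant, the numbers $e^{Tz_j}$ are distinct, and the series $e^{T\chi(z_j)}$ are all the eigenvalues.

To expand $\chi$ at $z=\infty$, apply the procedure of Lemma \ref{formal}(i) over $\cT[\eps]$, replacing each coefficient $c$ by $\langle c\rangle$. This gives
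\begin{equation}\label{dress}
L[\eps u]^{1/n}=U\theta(D)U^{-1},\qquad U=1+O(D^{-1}),\quad\theta(\kappa)=\kappa+O(\kappa^{-1}),
\end{equation}
where $\theta$ has coefficients in $\C[\eps]$, and $U=1$ at $\eps=0$. If $U(x,\kappa)$ is the symbol of $U$, then $e^{\kappa x}U(x,\kappa)$ is a formal eigenfunction of $L[\eps u]$ with eigenvalue $\theta(\kappa)^n$. Divide it by $\langle U(x,\kappa)\rangle$ and use the uniqueness in \eqref{rec}. It follows that $\theta(\chi)=\zeta$, where $\zeta=L^\circ(z)^{1/n}=z+O(z^{-1})$. Moreover $\langle\res L^{k/n}[\eps u]\rangle=\res\theta^k$ by \eqref{dress}. Lagrange inversion now yields
\begin{equation}\label{chi}
\chi=\theta^{-1}(\zeta)=\zeta-\sum_{k\ge1}\frac1k\,\big\langle\res L^{k/n}[\eps u]\big\rangle\,\zeta^{-k}.
\end{equation}

\begin{proposition}\label{floquet}
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $h_k(L)=h_k(\tL)$ for all sufficiently large $k$.
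\item $h_k(L)=h_k(\tL)$ for all $k\ge1$.
\item $\tr\cM(\lambda,u,T)=\tr\tilde\cM(\lambda,u,T)$ for all $\lambda$, all $T>0$ and all smooth $T$-periodic $u$.
\end{enumerate}
\end{proposition}
\begin{proof}
Trigonometric polynomials are dense among smooth periodic functions. By \eqref{chi}, condition (b) is therefore equivalent to the equality $\chi=\tilde\chi$, as series in $\zeta^{-1}$, for all $T$ and all $u\in\cT^N$.

Assume (a). Then $\tilde\chi-\chi=c(\zeta,\eps)$ is a polynomial in $\eps$ and $\zeta^{-1}$ that vanishes at $\zeta=\infty$. The functions $z(\zeta)$ and $\tilde z(\zeta)$ are holomorphic in a region $|\zeta|>R$, and $\chi_d,\tilde\chi_d$ are rational in them. So this identity holds, at each order in $\eps$, between meromorphic functions on that region. For all but countably many $\zeta$ in the region, $e^{T\chi}$ and $e^{Tc}e^{T\chi}$ are then eigenvalues of $\cM$ and $\tilde\cM$. Thus
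\[
\Delta(\zeta,\eps)=\det\big(e^{Tc}\cM(\zeta^n,\eps u,T)\otimes1-1\otimes\tilde\cM(\zeta^n,\eps u,T)\big)
\]
vanishes at these $\zeta$ as a power series in $\eps$. Since $\Delta$ is holomorphic on $(\C\setminus0)\times\C$, it vanishes identically. Hence $e^{Tc}$ is always the ratio of an eigenvalue of $\tilde\cM$ to an eigenvalue of $\cM$. Both matrices are continuous and invertible at $\zeta=0$, so for fixed $\eps$ this ratio is bounded as $\zeta\to0$. This forces $c=0$, which is (b). Clearly (b) implies (a).

Assume (b). Setting $\eps=0$ in $\chi=\tilde\chi$ gives $L^\circ=\tL^\circ$, so $\chi_d=\tilde\chi_d$ in $\C(z)$. For all but countably many $\lambda$, the two monodromy matrices then have the same eigenvalues in $\C[[\eps]]$. Analyticity in $(\lambda,\eps)$ and density give (c).

Assume (c). Taking $u=0$ and varying $T$ gives $L^\circ=\tL^\circ$. Taking the periods $jT$ gives $\tr\cM^j=\tr\tilde\cM^j$ for all $j$, so the characteristic polynomials agree. At a nonresonant $z$, only one of their roots in $\C[[\eps]]$ reduces to $e^{Tz}$. Hence $\chi=\tilde\chi$, which is (b).
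\end{proof}

To pass from traces to a transformation we fix a gauge. The \emph{height} of a monomial is the total number of $x$-derivatives in it. For $d\ge1$ choose monomials that form a basis of a complement $W_d$ of $D\cA_d$ in $\cA_d$. If $\tau$ is an endomorphism of a vector space $E$, then $D-\tau$ is injective on $\cA_d\otimes E$, and
\begin{equation}\label{split}
\cA_d\otimes E=(D-\tau)(\cA_d\otimes E)\oplus(W_d\otimes E).
\end{equation}
Indeed, if $g\neq0$, the part of $(D-\tau)g$ of greatest height is a nonzero total derivative. This gives injectivity and shows that the sum is direct. That the sum is the whole space follows by induction on the height, since $Dg=(D-\tau)g+\tau g$.

Let $\hat\cA_\lambda=\prod_d\cA_d[\lambda]$. A matrix $B$ over $\hat\cA_\lambda$ is \emph{normal} if $B_{[d]}$ has entries in $W_d[\lambda]$ for all $d\ge1$. We then write $B=\sum_b bB_b$, where $b$ runs over $1$ and the chosen monomials, and $B_b\in\Mat_n(\C[\lambda])$.

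\begin{lemma}\label{normal}
{\rm(i)} For every $A\in\Mat_n(\cA[\lambda])$ there are $G,B\in\Mat_n(\hat\cA_\lambda)$ such that $G^\circ=1$, $B^\circ=A^\circ$, $B$ is normal, and $G'=BG-GA$.

{\rm(ii)} Let $B,\tilde B$ be normal and $Y\in\Mat_n(\hat\cA_\lambda)$. Then $Y'=\tilde BY-YB$ if and only if $Y=Y^\circ$ and $\tilde B_bY=YB_b$ for all $b$.
\end{lemma}
\begin{proof}
(i) In degree $d$ the equation prescribes $(D-\ad A^\circ)G_{[d]}-B_{[d]}$ in terms of $A$ and of the components already found. It is solvable by \eqref{split}.

(ii) Suppose that $Y$ is a solution and $d\ge1$ is least with $Y_{[d]}\ne0$. Put $\tau(X)=\tilde B^\circ X-XB^\circ$. Then $(D-\tau)Y_{[d]}=\tilde B_{[d]}Y^\circ-Y^\circ B_{[d]}$ has entries in $W_d[\lambda]$, which contradicts \eqref{split}. So $Y=Y^\circ$, and it remains to compare the coefficients of each $b$.
\end{proof}

We call $B$ the normal form of $A$. Its coefficients can be recovered from compactly supported potentials.

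\begin{lemma}\label{span}
Fix $\lambda\in\C$, and let $A$ be any square matrix over $\cA$, with normal form $B$. The linear span $\cS$ of its monodromy matrices $\cM(u,T)$, where $T>0$ and $u\in C_c^\infty((0,T),\C^N)$, is a unital algebra that contains every $B_b$.
\end{lemma}
\begin{proof}
Placing two potentials side by side multiplies their monodromy matrices, so $\cS$ is an algebra. It is finite-dimensional and contains $e^{TA^\circ}$ for all $T>0$. Hence it contains $1$ and $A^\circ$, and it is stable under $\tau=\ad A^\circ$.

Suppose that $B_b\in\cS$ for $\deg b<d$. The Taylor coefficients of $\cM(\eps u,T)$ in $\eps$ lie in $\cS$. Since $G[\eps u]=1$ at $x=0$ and $x=T$, they can be computed from $B$ in place of $A$. The coefficient of $\eps^d$ is
\[
e^{TA^\circ}\int_0^Te^{-x\tau}B_{[d]}[u]\,dx
\]
plus iterated integrals that involve only the $B_b$ with $\deg b<d$. Let $\beta$ be the image of $B_{[d]}$ in $W_d\otimes(\Mat/\cS)$. Then $\int e^{-x\tau}\beta[u]\,dx=0$ for every $u\in C_c^\infty((0,\infty),\C^N)$.

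If $\beta\neq0$, let $\beta_s$ be its part of greatest height $s$. Replace $u(x)$ by $u(x/\eta)$, multiply by $\eta^{s-1}$, and let $\eta\to0$. We obtain $\int\beta_s[u]\,dx=0$ for all $u$. Thus $\beta_s$ is a total derivative, contrary to the choice of $W_d$. So $\beta=0$, and the lemma follows by induction.
\end{proof}

We now translate matrix transformations back into operators. Repeated division by $L$ writes each $O\in\cD$ uniquely as $\sum_{j<n}\sum_kc_{jk}D^jL^k$. Let $r(O)$ be the row vector with entries $\sum_kc_{jk}\lambda^k$. Then $r:\cD\to\cA[\lambda]^n$ is an $\cA$-linear bijection, and
\begin{equation}
r(OL)=\lambda r(O),\qquad r(DO)=r(O)'+r(O)A.
\end{equation}
Neither $r$ nor its inverse lowers degrees, so $r$ extends to a bijection $\hat\cD\to\hat\cA_\lambda^{\,n}$. At $u=0$ it identifies $\C[\lambda]^n$ with $\C[z]$, where $\lambda=L^\circ(z)$. Matrices act on these row vectors from the right, and $A^\circ$ is multiplication by $z$. The matrices over $\C[\lambda]$ that commute with $A^\circ$ are therefore the matrices $o(A^\circ)$ with $o\in\C[z]$.

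Let $X$ have the rows $r(O),r(DO),\dots,r(D^{n-1}O)$. The equation
\begin{equation}\label{X}
X'=\tilde AX-XA
\end{equation}
says that each row after the first is obtained from the previous one by $v\mapsto v'+vA$, and that $\tL O=OL$. Thus the solutions $O\in\hat\cD$ of $\tL O=OL$ correspond bijectively to the solutions of \eqref{X} over $\hat\cA_\lambda$. By Lemma \ref{normal} these are the matrices $X=\tilde G^{-1}YG$, where $Y\in\Mat_n(\C[\lambda])$ satisfies $\tilde B_bY=YB_b$ for all $b$.

Suppose in addition that $\tL=SLS^{-1}$ with $S\in\Psi$ monic. Then $\tilde A^\circ=A^\circ$, and $Y=X^\circ=o(A^\circ)$ with $o=O^\circ$. Also $S^{-1}O$ commutes with $L$. By Lemma \ref{formal}(ii),
\[
O=S\,\phi(L^{1/n})\in\Psi\cap\hat\cD=\cD.
\]
So the formal solution $O$ has finite order and polynomial coefficients, and its leading coefficient is constant. We have proved the following.

\begin{lemma}\label{dict}
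Let $\tL=SLS^{-1}$ with $S\in\Psi$ monic. The map $O\mapsto O^\circ$ is a bijection from the intertwiners from $L$ to $\tL$ onto the polynomials $o\in\C[z]$ such that
\begin{equation}\label{o}
\tilde B_b\,o(A^\circ)=o(A^\circ)\,B_b\quad\text{for all }b.
\end{equation}
The operator $O$ has the same leading term as $O^\circ$.
\end{lemma}

The next lemma shows that the greatest common right divisors we need have no denominators.

\begin{lemma}\label{gauss}
If $O$ is a monic intertwiner from $L$ to $\tL$ and $\mu\in\C$, then the left ideal $I=\cD O+\cD(L-\mu)$ is generated by a monic operator.
\end{lemma}
\begin{proof}
First, a finitely generated ideal $\mathfrak a\ne\cA$ with $D\mathfrak a\subset\mathfrak a$ is zero. Indeed, its generators involve derivatives up to some order $p$ and have a common zero. Let $u(x)$ be a polynomial whose $p$-jet at $x=0$ is that zero. All elements of $\mathfrak a$ vanish on $u$ at $x=0$, together with all their derivatives, so they vanish on $u$ identically. The $p$-jet of $u$ at $x=1$ can be prescribed freely, so the generators are zero.

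Right multiplication by $L-\mu$ is an endomorphism of the free $\cA$-module $\cD/\cD O$, with cokernel $\cD/I$. It commutes with $D$, so its matrix $C$ satisfies $C'=[A_O,C]$, where $A_O$ is the companion matrix of $O$. The ideal generated by the minors of $C$ of a given size is thus stable under $D$, and equals $0$ or $\cA$. Hence $\cD/I$ is projective of constant rank $s$ \cite[Proposition 20.8]{eis}. If $s=0$, then $I=\cD$. Otherwise $\bigwedge^s(\cD/I)$ is free of rank one, because $\cA$ is factorial. Write $1\wedge D\wedge\dots\wedge D^{s-1}=fw$, where $w$ is a generator and $f\in\cA$.

Suppose that $f$ is not a nonzero constant. Then $f[u]=0$ for some $u\in\C[[x]]^N$. For nonconstant $f$, such a $u$ is obtained from an irreducible factor of $f$ by solving for a highest derivative at a point where the corresponding partial derivative does not vanish. Substituting this $u$ turns $\cD/I$ into a differential module of dimension $s$ over the field $\C((x))$, generated by $1$. Then $1,D,\dots,D^{s-1}$ is a basis of it, which contradicts $f[u]=0$.

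So $f$ is a unit, and $1,\dots,D^{s-1}$ is a basis of $\cD/I$. The expression of $D^s$ in this basis gives a monic generator of $I$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
For normalized operators $L,\tL$ of the same order, conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Proposition \ref{floquet} are equivalent to each of the following.
\begin{enumerate}[\rm(a)]
\setcounter{enumi}{3}
\item $\tL=SLS^{-1}$ for a monic pseudodifferential operator $S\in\Psi$.
\item $\tL=OLO^{-1}$ for a monic differential operator $O\in\cD$.
\item $\tL$ is obtained from $L$ by finitely many steps $PQ+\mu\mapsto QP+\mu$, with monic $P,Q\in\cD$ and $\mu\in\C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (a)--(d) are equivalent by Lemma \ref{formal} and Proposition \ref{floquet}. Clearly (e) implies (d), and (f) implies (e) because $Q(PQ+\mu)=(QP+\mu)Q$.

Assume (c) and (d). For each $\lambda$, apply Lemma \ref{span} to the block diagonal matrix $\operatorname{diag}(A,\tilde A)$. By (c), the two blocks of any element of $\cS$ have equal traces. Therefore
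\[
\tr(B_{b_1}\cdots B_{b_j})=\tr(\tilde B_{b_1}\cdots\tilde B_{b_j})
\]
in $\C[\lambda]$ for all $b_1,\dots,b_j$. The families $(B_b)$ and $(\tilde B_b)$ thus define two modules with the same character over a free $\C(\lambda)$-algebra. Both modules are simple, since $A^\circ$ has the irreducible characteristic polynomial $L^\circ(z)-\lambda$. They are isomorphic, for otherwise the density theorem would give an element acting as $1$ on one of them and as $0$ on the other. Clearing denominators, we find $Y\ne0$ over $\C[\lambda]$ with $\tilde B_bY=YB_b$ for all $b$. The case $b=1$ shows that $Y=o(A^\circ)$, and we may take $o$ monic. Lemma \ref{dict} gives (e).

Assume (e), with $O$ of positive order. Let $z_0$ be a root of $O^\circ$, put $\mu=L^\circ(z_0)$, and let $Q$ be the monic generator from Lemma \ref{gauss}. Then $Q^\circ(z_0)=0$, so $Q$ has positive order. Write $L=PQ+\mu$ and $O=O_1Q$. Cancelling $Q$ in $\tL O=OL$ gives $\tL O_1=O_1(QP+\mu)$. Induction on the order of $O$ proves (f).
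\end{proof}

The matrices $A$ and $\tilde A$ are traceless, so \eqref{X} gives $\det X=\det O^\circ(A^\circ)\in\C[\lambda]$. Under the conditions of the theorem, the two matrix problems are therefore gauge equivalent for all but finitely many $\lambda$. For $L_1,L_2$ and $O=D$ the determinant is $\lambda$, as in \cite{sak}.

To treat the second operator of a pair, and to count intertwiners later, we need a divisibility property.

\begin{lemma}\label{divide}
Let $O\in\cD$ be monic of order $m$, and let $L^\circ=\tL^\circ$.

{\rm(i)} If $R\in\cD$ has order less than $m$, $R^\circ=0$ and $\tL R-RL\in\cD O$, then $R=0$.

{\rm(ii)} Let $O$ and $O_1$ be monic intertwiners from $L$ to two normalized operators. If $O^\circ$ divides $O_1^\circ$, then $O_1\in\cD O$.
\end{lemma}
\begin{proof}
(i) Suppose that $R\neq0$, and let $R_{[d]}$, $d\ge1$, be its component of lowest degree. Comparing the lowest components in $\tL R-RL=PO$ gives $[L^\circ,R_{[d]}]=P_{[d]}O^\circ$. Let $\sum_{j<m}a_jD^j$ be the part of $R_{[d]}$ of greatest height. The part of the commutator of greatest height is $\sum_{j<m}a_j^{(n)}D^j$. It is nonzero and has order less than $m$. It is also right divisible by $O^\circ$, since $O^\circ$ has constant coefficients. This is a contradiction.

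(ii) Let $L'O=OL$ and $\tL O_1=O_1L$, and divide: $O_1=PO+R$. Then $R^\circ=0$ and $\tL R-RL=(PL'-\tL P)O$. Now apply (i).
\end{proof}

Let $u_t=K$ be a system with $K\in\cA^N$ and $K^\circ=0$, and let $L_t=[M,L]$ with $M\in\cD$. For a monic intertwiner $O$ from $L$ to $\tL$, division gives
\[
O_t+OM=\tilde MO+R,
\]
where $R$ has lower order than $O$. Here $R^\circ=0$, because $(O_t)^\circ=0$ and $(OM)^\circ=M^\circ O^\circ$. Differentiating $\tL O=OL$ with respect to $t$, we get
\[
\tL_tO=(O_t+OM)L-\tL(O_t+OM)=[\tilde M,\tL]O+RL-\tL R.
\]
Lemma \ref{divide}(i) shows that $R=0$. This proves that the relation between the two operators extends to the pairs.

\begin{proposition}\label{pairs}
Let $(L,M)$ be a differential Lax pair of a system $u_t=K$ with $K^\circ=0$, and let $L,\tL$ satisfy the conditions of Theorem \ref{main}. Then
\begin{equation}
\tL=OLO^{-1},\qquad\tilde M=OMO^{-1}+O_tO^{-1}
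\end{equation}
is a differential Lax pair of the same system. Any other partner of $\tL$ differs from $\tilde M$ by an operator that commutes with $\tL$.
\end{proposition}

\section{\bf The number of trivially related Lax pairs}
Let $\Lambda$ be the $\C[\lambda]$-algebra generated by the matrices $B_b$ of a normalized operator $L$. It acts on $\C[z]$ and contains multiplication by $z$. Its commutant on $\C(z)$ is therefore a field between $\C(\lambda)$ and $\C(z)$. This field contains a nonconstant polynomial, so by the polynomial form of L\"uroth's theorem \cite{schinzel} it is $\C(\nu)$ for a monic polynomial $\nu(z)$.

Since $\C(\nu)\cap\C[z]=\C[\nu]$, Lemma \ref{dict} with $\tL=L$ shows that the centralizer of $L$ in $\cD$ is $\C[L_*]$, where $L_*$ is monic and $L_*^\circ=\nu$. In particular $L$ is a polynomial in $L_*$. Comparing the second coefficients shows that, if $L$ has a nonconstant coefficient, then $L_*$ has order at least $2$ and is normalized.

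By the density theorem, $\Lambda\otimes\C(\lambda)=\End_{\C(\nu)}\C(z)$. As $\End_{\C[\nu]}\C[z]$ is a finitely generated $\C[\lambda]$-module, there is a nonzero $\delta\in\C[\lambda]$ with
\begin{equation}\label{delta}
\delta(\lambda)\End_{\C[\nu]}\C[z]\subset\Lambda.
\end{equation}

Now let $O$ be a monic intertwiner from $L$ to $\tL$. Write $o=O^\circ$ in the basis $1,z,\dots,z^{\deg\nu-1}$ of $\C[z]$ over $\C[\nu]$. A common factor of the coordinates commutes with every $B_b$ and can be cancelled in \eqref{o}. By Lemma \ref{dict} we may thus assume that the coordinates are coprime. Then some $\C[\nu]$-linear endomorphism of $\C[z]$ sends $o$ to $1$. The ideal $o\,\C[z]$ is stable under $\Lambda$ by \eqref{o}, so by \eqref{delta} it contains $\delta(L^\circ(z))$. This leaves finitely many possibilities for $o$. By Lemma \ref{divide}(ii), $o$ determines $O$, and hence $\tL$. We arrive at the following theorem.

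\begin{theorem}\label{finite}
Only finitely many normalized operators of order $n$ have the same densities $h_k$ as a given normalized operator of order $n$.
\end{theorem}

Besides conjugating, one may change the spectral parameter, that is, replace $L$ by a series $\phi(L^{1/n})$. This mixes the densities and may change the order. The next theorem shows that the only differential operators obtained in this way are the obvious ones.

\begin{theorem}\label{anyorder}
Let $L$ be normalized and have a nonconstant coefficient. Let $\tL$ be normalized of any order $\tilde n$. Then $S^{-1}\tL S$ commutes with $L$ for some monic $S\in\Psi$ if and only if $\tL$ is a polynomial in an operator trivially related to $L_*$.
\end{theorem}
\begin{proof}
The condition is clearly sufficient. Conversely, let $S^{-1}\tL S=\phi(L^{1/n})$. By \eqref{dress}, the mean of $\res\tL^{k/\tilde n}[\eps u]$ is $\res\phi(\theta)^{k/\tilde n}$. So \eqref{chi} gives $\tilde\theta^{\,\tilde n}=\phi(\theta)$. Also $\tL^\circ=\phi((L^\circ)^{1/n})$. Hence $\tilde\chi=\chi$ as series in $z$.

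Take $z_1$ of large modulus, and put $\lambda=L^\circ(z_1)$ and $\tilde\lambda=\tL^\circ(z_1)$. Then $\delta(\lambda)\neq0$, and the polynomials $L^\circ-\lambda$ and $\tL^\circ-\tilde\lambda$ have simple roots. The roots $z_1,\dots,z_n$ of the first are close to the vertices of a regular polygon, so none is a convex combination of the others. Let $Z$ be the set of common roots of the two polynomials.

For all but countably many $T$, the points of $Z$ are nonresonant for both operators. The characteristic polynomials of $\cM(\lambda,\eps u,T)$ and $\tilde\cM(\tilde\lambda,\eps u,T)$ then have the $|Z|$ common roots $e^{T\chi(z)}$, $z\in Z$. Having a common factor of degree at least $|Z|$ is expressed by the vanishing of minors of the Sylvester matrix. By analyticity and continuity, this property holds for all pairs $(\cM,\tilde\cM)$ with $T>0$ and $u$ compactly supported in $(0,T)$. It therefore holds on their Zariski closure $\Gamma\subset GL_n\times GL_{\tilde n}$. These pairs form a path connected semigroup, so $\Gamma$ is a connected algebraic group.

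Choose a maximal torus $H\subset\Gamma$ that contains all $(e^{TA^\circ},e^{T\tilde A^\circ})$. Its weights $\alpha_j$ in the first representation take the values $e^{Tz_j}$ on these elements, and the weights in the second representation are described in the same way. A generic element of $H$ separates distinct weights. So the two representations have at least $|Z|$ weights in common, and these can only be the $\alpha_j$ with $z_j\in Z$. This set of weights is consequently invariant under the Weyl group.

Let $V$ be the composition factor of the first representation that has the weight $\alpha_1$. It is an irreducible representation of the reductive quotient of $\Gamma$. Its weights therefore lie in the convex hull of the Weyl orbit of its highest weight. No $z_j$ is a convex combination of the others, so all weights of $V$ lie in this one orbit. Hence they all correspond to points of $Z$.

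On the other hand, by Lemma \ref{span} and \eqref{delta}, the span of $\Gamma$ in the first representation contains all endomorphisms of the summand $\C[z]/(\nu-\nu(z_1))$ of $\C[z]/(L^\circ-\lambda)$, extended by zero on the other summands. So $V$ has every weight $\alpha_j$ with $\nu(z_j)=\nu(z_1)$. We conclude that $\tL^\circ$ is constant on the fibre of $\nu$ through $z_1$. This holds for all large $z_1$, so $\tL^\circ=F(\nu)$ for a polynomial $F$.

By Lemma \ref{formal}(ii), $S^{-1}\tL S=F(L_*)$. Theorem \ref{main} gives a monic intertwiner $O$ from $F(L_*)$ to $\tL$. The product $OL_*$ is another one, so $OL_*=\tL_*O$ with $\tL_*\in\cD$, by Lemma \ref{divide}(ii). Finally $\tL=F(\tL_*)$.
\end{proof}

For scaling invariant operators, the class searched in \cite{hhlg}, the finite list in Theorem \ref{finite} can be written down. Give each $u^\alpha$ a positive weight and give $D$ the weight $1$. Let $\sigma_s$, $s>0$, be the automorphism of $\cD$ that multiplies an element of weight $w$ by $s^w$. Call $L$ \emph{scaling invariant} if $\sigma_sL=s^nL$ for all $s$. Then $L^\circ=z^n$.

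Every monic right factor $Q$ of such an $L=PQ$ is an intertwiner from $L$ to $QP$, and $Q^\circ$ is a power of $z$. By Lemma \ref{divide}(ii), the monic right factors form a chain under right divisibility, with at most one factor of each order. So they are scaling invariant, and $L$ has a unique factorization into irreducible monic operators of positive order.

Let $\tL$ be trivially related to $L$. Then so is $s^{-n}\sigma_s\tL$, which depends continuously on $s$. By Theorem \ref{finite} it does not depend on $s$, so $\tL$ is scaling invariant. We may therefore replace a monic intertwiner of order $m$ by its component $O$ of weight $m$, for which $O^\circ=z^m$. Write $m=qn+j$ with $0\le j<n$. Lemma \ref{divide}(ii) gives first $O=QL^q$, where $Q$ is an intertwiner with $Q^\circ=z^j$, and then $L=PQ$. Thus $\tL=QP$. Finally, if two different cyclic permutations of the irreducible factors have the same product, uniqueness of factorization makes the sequence of factors periodic. This proves the next theorem.

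\begin{theorem}\label{scaling}
A normalized scaling invariant operator $L$ of order $n$ has a unique factorization $L=P_1P_2\cdots P_r$ into irreducible monic operators of positive order in $\cD$. The normalized operators of order $n$ with the same densities as $L$ are exactly
\begin{equation}
P_{j+1}\cdots P_rP_1\cdots P_j,\qquad j=0,\dots,r-1.
\end{equation}
There are at most $n$ of them, and exactly $r$ unless $L$ is a proper power.
\end{theorem}

Consider first the Sawada-Kotera equation \eqref{sk}, where $u$ has weight $2$. No polynomial has weight $1$, so $D$ is the only monic scaling invariant operator of order one. Hence $D^2+u$ is irreducible, and $L_1=(D^2+u)D$ has two factors. The generator of its centralizer has order at least $2$ and dividing $3$, so we may take it to be $L_1$. Theorems \ref{anyorder} and \ref{scaling}, with Lemma \ref{formal}(ii) and Proposition \ref{pairs}, give the complete answer for this equation.

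\begin{proposition}
The only normalized third order operators that share all but finitely many densities with $L_1$ are $L_1$ and $L_2$. For a monic $S\in\Psi$, the operator $SL_1S^{-1}$ is differential if and only if $S$ or $D^{-1}S$ is a series in $L_1^{1/3}$. More generally, let $(L,M)$ be a differential Lax pair of \eqref{sk} with $L$ normalized of any order, and let $S^{-1}LS$ commute with $L_1$ for some monic $S\in\Psi$. Then
\[
(L,M)=\big(F(L_i),\,M_i+g(L_i)\big),\qquad i\in\{1,2\},
\]
for some polynomials $F$ and $g$.
\end{proposition}

Thus, of the infinitely many conjugates of $L_1$ considered in \cite{talati}, exactly two are differential operators. The KdV operator \eqref{kdv} is irreducible, so no other normalized second order operator has its densities. The Kaup-Kupershmidt operator $D^3+2uD+u_x$ is not divisible by $D$ on either side, so it too is determined by its densities. This agrees with the numbers of pairs found in \cite{hhlg} for the two fifth order equations. The bound $n$ in Theorem \ref{scaling} is attained by $(D+v_1)\cdots(D+v_n)$, where $v_1,\dots,v_{n-1}$ are independent fields of weight $1$ and $\sum v_j=0$.

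\section{\bf Discussion}
The relation between the two Sawada-Kotera pairs is an instance of a general fact. A scalar Lax operator with differential polynomial coefficients is determined by its conserved densities up to finitely many possibilities, and these are connected by exchanges of factors. Three examples show the limits of the statements.

First, the coefficients must depend on free fields. Over $\C(x)$ the operators $D^2$ and $D^2+x^{-2}$ have the same classes $h_k$, since the $k$th residue is a multiple of $x^{-k-1}$. A nonzero differential intertwiner would give the second operator an eigenfunction $f(x)e^{zx}$ with $f$ rational. The order $s$ of $f$ at $x=0$ would then satisfy $s(s-1)+1=0$, which has no integer root.

Second, in condition (a) it is not enough that infinitely many densities agree. The operators $D^3+u$ and $D^3-u$ are adjoint up to sign, so their densities agree for all odd $k$. However, $h_2(D^3\pm u)=\pm\frac23u$.

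Third, the bound $n$ fails without scaling invariance. Let $p$ be a monic polynomial of degree $n-2$ with distinct roots. Conjugating $D^n+u\,p(D)$ by $q(D)$, for the monic divisors $q$ of $p$, gives the $2^{n-2}$ distinct differential operators $D^n+q(D)\,u\,(p/q)(D)$. We have not obtained a bound in Theorem \ref{finite} that depends on $n$ alone. Nor do we treat matrix or pseudodifferential Lax operators, or pairs of the same equation whose densities are unrelated to those of the given pair.

\end{document}
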